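\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\redb}{\mathscr{F}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\div}{\mathrm{div}}
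\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\begin{document}

\title[Sets with finite fractional variation]{Sets with finite fractional variation: uniqueness of blow-up and equivalence of perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove De Giorgi's Blow-up Theorem for the sets of locally finite fractional Caccioppoli $\alpha$-perimeter introduced by Comi and Stefani. At every point of the fractional reduced boundary the blow-up is unique, the convergence is strong in $W^{\alpha,1}_{\loc}$, and the limit is the empty set, the whole space, or the half-space determined by the fractional normal. We also show that every measurable set $E\subset\R^n$ satisfies $c_n\,\alpha(1-\alpha)P_\alpha(E)\le|D^\alpha\chi_E|(\R^n)$, where $P_\alpha$ is the standard fractional perimeter, and that the dependence on $\alpha\in(0,1)$ is optimal. Hence the two notions of fractional perimeter are equivalent, and the fractional variation of a set has no singular part.
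\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional gradient and two notions of perimeter}

Let $n\ge1$ and $\alpha\in(0,1)$. The \emph{fractional $\alpha$-perimeter} of a measurable set $E\subset\R^n$ in an open set $\Omega$ is
\[
P_\alpha(E;\Omega):=\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\alpha}}\,dx\,dy,
\]
so that $P_\alpha(E):=P_\alpha(E;\R^n)=[\chi_E]_{W^{\alpha,1}(\R^n)}$. It is the energy of the non-local minimal surfaces of~\cite{CRS10}.

A second notion comes from the \emph{fractional gradient} and \emph{divergence} (see~\cite{SS15,S20}),
\begin{align*}
\nabla^\alpha f(x)&:=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)(f(y)-f(x))}{|y-x|^{n+\alpha+1}}\,dy,\\
\div^\alpha\phi(x)&:=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)\cdot(\phi(y)-\phi(x))}{|y-x|^{n+\alpha+1}}\,dy,
\end{align*}
where $\mu_{n,\alpha}:=2^\alpha\pi^{-n/2}\,\Gamma(\frac{n+\alpha+1}{2})/\Gamma(\frac{1-\alpha}{2})$. Comi and Stefani~\cite{CS19} defined the \emph{fractional Caccioppoli $\alpha$-perimeter} of $E$ in $\Omega$ as
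\[
|D^\alpha\chi_E|(\Omega):=\sup\left\{\int_E\div^\alpha\phi\,dx:\phi\in C^\infty_c(\Omega;\R^n),\ \|\phi\|_{L^\infty}\le1\right\}.
\]
When this quantity is locally finite, it is the total variation of the vector valued Radon measure $D^\alpha\chi_E$ determined by $\int_E\div^\alpha\phi\,dx=-\int\phi\cdot dD^\alpha\chi_E$. By~\cite[Proposition~4.8]{CS19}, if $P_\alpha(E;\Omega)<+\infty$, then
\begin{equation}\label{eq:easy}
D^\alpha\chi_E=\nabla^\alpha\chi_E\,\Leb{n}\ \text{ in }\Omega
\qquad\text{and}\qquad
|D^\alpha\chi_E|(\Omega)\le\mu_{n,\alpha}P_\alpha(E;\Omega).
\end{equation}
For general functions no converse holds: there are $f\in L^1(\R^n)$ such that $D^\alpha f$ is a finite singular measure and $f\notin W^{\alpha,1}(\R^n)$, see~\cite[Lemma~3.28 and Theorem~3.30]{CS19}. Whether a \emph{set} can have $|D^\alpha\chi_E|(\Omega)<+\infty$ and $P_\alpha(E;\Omega)=+\infty$ was left open in~\cite[Section~4.6]{CS19} and again in~\cite[Section~1.1]{CS24}.

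\subsection{De Giorgi's Blow-up Theorem in the fractional setting}

Let $E$ have locally finite fractional Caccioppoli $\alpha$-perimeter in $\R^n$. Its \emph{fractional reduced boundary} $\redb^\alpha E$ consists of the points $x\in\supp|D^\alpha\chi_E|$ at which the limit
\[
\nu^\alpha_E(x):=\lim_{r\to0}\frac{D^\alpha\chi_E(B_r(x))}{|D^\alpha\chi_E|(B_r(x))}
\]
exists and belongs to $\Sph$. A \emph{tangent set} of $E$ at $x$ is a limit point in $L^1_{\loc}(\R^n)$ of the sets $E_{x,r}:=\frac{E-x}{r}$ as $r\to0$. For $\nu\in\Sph$ we write $H_\nu:=\{y\in\R^n:y\cdot\nu>0\}$.

The main result of~\cite{CS19} (Theorem~5.8 and Proposition~5.9 there) is that tangent sets exist at each $x\in\redb^\alpha E$ and have constant fractional normal $\nu_E^\alpha(x)$. Their classification, their uniqueness and a Structure Theorem are listed as open problems in~\cite[Section~1.4]{CS19}.

Two later papers address these problems. In~\cite[Theorem~1.7]{CS24}, Comi and Stefani showed that a tangent set has the form $\{y:y\cdot\nu_E^\alpha(x)\in M\}$, and that $M$ is a half-line if it is non-trivial and has finite classical perimeter. They also showed that a non-trivial tangent set equals $H_{\nu_E^\alpha(x)}$ whenever it is unique~\cite[Theorem~1.12]{CS24}. More recently, Stefani~\cite[Theorem~1.2]{S25} proved that, at $|D^\alpha\chi_E|$-a.e.\ point, every non-trivial tangent set with locally finite classical perimeter is a half-space, and asked whether this is true at every point of $\redb^\alpha E$.

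\subsection{Main results}

Our first theorem holds at every point and makes no assumption on the tangent sets.

\begin{theorem}[Blow-up Theorem]\label{th:blowup}
Let $\alpha\in(0,1)$ and let $E$ have locally finite fractional Caccioppoli $\alpha$-perimeter in $\R^n$. For every $x\in\redb^\alpha E$ there exists $F\in\{\varnothing,\R^n,H_{\nu_E^\alpha(x)}\}$ such that
\begin{equation}\label{eq:blowup}
\chi_{E_{x,r}}\to\chi_F\quad\text{in }W^{\alpha,1}_{\loc}(\R^n)\quad\text{as }r\to0.
\end{equation}
Conversely, if~\eqref{eq:blowup} holds at a point $x\in\R^n$ with $F=H_\nu$, then $x\in\redb^\alpha E$ and $\nu^\alpha_E(x)=\nu$.
\end{theorem}

None of the three alternatives can be discarded. Indeed, by~\cite[Proposition~1.13]{CS24},
\begin{equation}\label{eq:halfspace}
\nabla^\alpha\chi_{H_\nu}(y)=\frac{\mu_{1,\alpha}}{\alpha}\,\frac{\nu}{|y\cdot\nu|^{\alpha}},
\end{equation}
so that $\redb^\alpha H_\nu=\R^n$. The strong convergence in~\eqref{eq:blowup} depends on our second theorem, which reverses the inequality in~\eqref{eq:easy}.

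\begin{theorem}[Equivalence of the two perimeters]\label{th:equiv}
There exist $c_n,C_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:equiv}
c_n\,\alpha(1-\alpha)\,P_\alpha(E)\le|D^\alpha\chi_E|(\R^n)\le\mu_{n,\alpha}P_\alpha(E)
\end{equation}
for all $\alpha\in(0,1)$ and all measurable sets $E\subset\R^n$. The lower bound is optimal up to the value of $c_n$, in the sense that
\begin{equation}\label{eq:optimal}
\inf\left\{\frac{|D^\alpha\chi_E|(\R^n)}{P_\alpha(E)}:0<P_\alpha(E)<+\infty\right\}\le C_n\,\alpha(1-\alpha).
\end{equation}
\end{theorem}

\begin{theorem}[Local equivalence]\label{th:local}
Let $\alpha\in(0,1)$ and let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary. Every measurable set $E\subset\R^n$ satisfies
\[
P_\alpha(E;\Omega)\le\frac{C_n}{\alpha(1-\alpha)}\,|D^\alpha\chi_E|(\Omega)+\frac{C_n}{\alpha}\,P_\alpha(\Omega).
\]
\end{theorem}

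Some assumption on $\Omega$ is needed, see Example~\ref{ex:unbounded}. Denoting by $\de^*E$ the set of points at which $E$ has neither density $0$ nor density $1$, we obtain the following description of $D^\alpha\chi_E$ and $\redb^\alpha E$.

\begin{corollary}[Structure Theorem]\label{cor:structure}
Let $\alpha\in(0,1)$. A measurable set $E$ has locally finite fractional Caccioppoli $\alpha$-perimeter in $\R^n$ if and only if $\chi_E\in W^{\alpha,1}_{\loc}(\R^n)$. In this case:
\begin{enumerate}[\indent(i)]
\item $D^\alpha\chi_E=\nabla^\alpha\chi_E\,\Leb{n}$;
\item $\redb^\alpha E\cap\de^*E$ is covered by countably many $(n-1)$-dimensional Lipschitz graphs;
\item for every $x\in\redb^\alpha E$,
\[
\lim_{r\to0}\frac{|D^\alpha\chi_E|(B_r(x))}{r^{n-\alpha}}=
\chi_{\de^*E}(x)\,\frac{\mu_{1,\alpha}}{\alpha}\int_{B_1}\frac{dy}{|y_n|^{\alpha}}.
\]
\end{enumerate}
\end{corollary}

In particular, these sets are closed under finite unions and intersections. Moreover, integrating~\eqref{eq:equiv} over level sets shows that $\int_\R|D^\alpha\chi_{\{f>t\}}|(\R^n)\,dt$ is comparable to $[f]_{W^{\alpha,1}(\R^n)}$. Thus the hypothesis of the coarea inequality~\cite[Theorem~3.11]{CS19} holds exactly for $f\in W^{\alpha,1}(\R^n)$.

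\subsection{Ideas of the proofs}

The starting point is that a non-trivial set with constant fractional normal is a half-space. After the reduction to one variable, already found in~\cite{CS24}, we exponentiate the holomorphic function whose imaginary part is the harmonic extension of the characteristic function. This device is classical, see~\cite{AD56,SW59}. What we add is that the sign of $D^\alpha\chi_F$ makes the exponential locally bounded up to the boundary, which forces it to be affine.

To prove~\eqref{eq:equiv}, we note that the $L^1$-norm of the harmonic extension of $D^\alpha\chi_E$ is monotone in the height, so that its increments are summable over scales. In the places where the increment is small and $E$ does not oscillate too much, $E$ is close to a half-space and $|\nabla^\alpha\chi_E|$ is bounded from below. Combining a summable defect with a rigidity theorem is the scheme of quantitative differentiation, see~\cite{CKN11}. This argument is uniform as $\alpha\to1$, but not as $\alpha\to0$. For small $\alpha$ we use instead an explicit special function, in the spirit of Burkholder's method~\cite{B84}.

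\subsection{Future developments}

Our constant $c_n$ comes from a compactness argument and is not explicit, and we do not determine the exact value of the infimum in~\eqref{eq:optimal}. Our results also do not decide whether balls minimise $|D^\alpha\chi_E|(\R^n)$ at fixed volume, a problem discussed in~\cite{S26}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the notation and introduces the harmonic extension of $D^\alpha\chi_E$. In Section~\ref{sec:rigidity} we classify the sets with constant fractional normal. Theorems~\ref{th:equiv} and~\ref{th:local} are proved in Section~\ref{sec:equiv}, and Theorem~\ref{th:blowup} and Corollary~\ref{cor:structure} in Section~\ref{sec:blowup}.

\section{Harmonic extension of the fractional variation}\label{sec:prelim}

\subsection{General notation}

All sets are Lebesgue measurable and are identified up to negligible sets. The letters $c_n,C_n$ denote positive constants depending only on $n$, which may change from line to line. We set $\omega_n:=|B_1|$, $\R^{n+1}_+:=\R^n\times(0,+\infty)$ and
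\[
\theta_E(x,r):=\frac{|E\cap B_r(x)|}{|B_r(x)|},
\qquad
w_E(h):=\|\chi_E(\cdot+h)-\chi_E\|_{L^1(\R^n)}.
\]
For $\nu\in\Sph$ and $c\in[-\infty,+\infty]$ we let $H_{\nu,c}:=\{y:y\cdot\nu>c\}$. Thus $H_{\nu,0}=H_\nu$, $H_{\nu,-\infty}=\R^n$ and $H_{\nu,+\infty}=\varnothing$. The seminorm $[f]_{W^{s,1}(\Omega)}$ is the integral of $|f(x)-f(y)|\,|x-y|^{-n-s}$ over $\Omega\times\Omega$.

It is convenient to write $T_\alpha:=\mu_{n,\alpha}^{-1}\nabla^\alpha$. From the definition of $\mu_{n,\alpha}$,
\begin{equation}\label{eq:mu}
c_n(1-\alpha)\le\mu_{n,\alpha}\le C_n(1-\alpha).
\end{equation}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. If $|E|<+\infty$ and $s\in(0,1)$, we set
\[
\mathcal N_s(E):=(2\pi)^{-n}\int_{\R^n}|\xi|^s\,|\widehat{\chi_E}(\xi)|^2\,d\xi.
\]
We have $P_s(E)=\int w_E(h)|h|^{-n-s}dh$ and $w_E(h)=\|\chi_E(\cdot+h)-\chi_E\|^2_{L^2}$. Hence Plancherel's Theorem gives $P_s(E)=2\mathcal N_s(E)\int(1-\cos h_1)|h|^{-n-s}dh$, and so
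\begin{equation}\label{eq:plancherel}
c_n\,\mathcal N_s(E)\le sP_s(E)\le C_n\,\mathcal N_s(E).
\end{equation}

\subsection{Known facts}

Besides~\eqref{eq:easy}, we use the following results of~\cite{CS19}. Here $\phi\in C_c^\infty(\R^n;\R^n)$ and $u\in C^\infty_c(\R^n)$.

\begin{enumerate}[\indent(F1)]
\item\label{F:fourier} The functions $\div^\alpha\phi$ and $\nabla^\alpha u$ are bounded and integrable, and the Fourier transform of $\div^\alpha\phi$ is $i|\xi|^{\alpha-1}\xi\cdot\hat\phi(\xi)$, see~\cite[Proposition~2.2 and Corollary~2.3]{CS19}. In particular $\int\div^\alpha\phi\,dx=0$, so that $D^\alpha\chi_{E^c}=-D^\alpha\chi_E$.

\item\label{F:leibniz} $\|\div^\alpha(u\phi)-u\,\div^\alpha\phi\|_{L^1}\le3\mu_{n,\alpha}\|\phi\|_{L^\infty}[u]_{W^{\alpha,1}(\R^n)}$, see~\cite[Lemma~2.7]{CS19}.

\item\label{F:ftc} For each $h\in\R^n$ there is $G_h\in L^1(\R^n;\R^n)$, independent of $u$, with $\|G_h\|_{L^1}=\gamma_{n,\alpha}|h|^\alpha$ and $u(x+h)-u(x)=\int G_h(z)\cdot\nabla^\alpha u(x+z)\,dz$, see~\cite[Theorem~3.12 and Proposition~3.14]{CS19}.

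\item\label{F:decay} If $x\in\redb^\alpha E$, then $|D^\alpha\chi_E|(B_r(x))\le A_{n,\alpha}r^{n-\alpha}$ for all sufficiently small $r>0$, see~\cite[Theorem~5.3]{CS19}.
\end{enumerate}

\subsection{The extension}

Let $\Poi_t$ be the Poisson kernel, so that $\widehat{\Poi_t}(\xi)=e^{-t|\xi|}$. For $\alpha\in(0,1]$, the value $\alpha=1$ being included, and $t>0$, we define
\[
K^\alpha_t:=-\frac1{\Gamma(2-\alpha)}\int_0^{+\infty}s^{1-\alpha}\,\de_t\nabla_x\Poi_{t+s}\,ds.
\]
Since $\|\de_t\nabla_x\Poi_t\|_{L^1}=C_nt^{-2}$, the integral converges in $L^1(\R^n;\R^n)$ and depends continuously on $\alpha\in(0,1]$ in that space. Moreover, $K_t^\alpha$ is odd and
\begin{equation}\label{eq:K}
\widehat{K^\alpha_t}(\xi)=i\xi\,|\xi|^{\alpha-1}e^{-t|\xi|},
\qquad
\|K^\alpha_t\|_{L^1}=C_{n,\alpha}\,t^{-\alpha}.
\end{equation}
Given any set $E\subset\R^n$, we consider on $\R^{n+1}_+$ the harmonic functions
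\[
U_E(x,t):=\Poi_t*\chi_E(x),
\qquad
V^\alpha_E(x,t):=K^\alpha_t*\chi_E(x).
\]
By~\eqref{eq:K}, we have $|V_E^\alpha(x,t)|\le C_{n,\alpha}t^{-\alpha}$ and
\begin{equation}\label{eq:semigroup}
V^\alpha_E(\cdot,t+s)=\Poi_s*V^\alpha_E(\cdot,t),
\qquad
V^\alpha_{E_{x,r}}(y,t)=r^\alpha V^\alpha_E(x+ry,rt).
\end{equation}

\begin{lemma}[Extension of $D^\alpha\chi_E$]\label{lem:extension}
Let $\alpha\in(0,1)$ and let $E$ have locally finite fractional Caccioppoli $\alpha$-perimeter in $\R^n$.
\begin{enumerate}[\indent(i)]
\item If $|D^\alpha\chi_E|(\R^n)<+\infty$, then $V^\alpha_E(\cdot,t)=\Poi_t*D^\alpha\chi_E$ for all $t>0$.
\item If $D^\alpha\chi_E=\nu\,|D^\alpha\chi_E|$ for some $\nu\in\Sph$, then $V^\alpha_E=\nu\,|V^\alpha_E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^n;\R^n)$. By (F\ref{F:fourier}) and~\eqref{eq:K}, we have $\sum_i(K^\alpha_t)_i*\phi_i=\Poi_t*\div^\alpha\phi$. Since $K_t^\alpha$ is odd, Fubini's Theorem gives
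\[
\int_{\R^n}V^\alpha_E(\cdot,t)\cdot\phi\,dx
=-\int_E\Poi_t*\div^\alpha\phi\,dy
=\int_{\R^n}\Poi_t(z)\left(\int_{\R^n}\phi(y-z)\cdot dD^\alpha\chi_E(y)\right)dz.
\]
Both statements follow from this identity.
\end{proof}

\section{Sets with constant fractional normal}\label{sec:rigidity}

We state the classification in terms of $V^\alpha_F$, since this form is stable under limits.

\begin{theorem}[Rigidity]\label{th:rigidity}
Let $\alpha\in(0,1]$, $\nu\in\Sph$ and $F\subset\R^n$. If $V_F^\alpha=\nu\,|V_F^\alpha|$ in $\R^{n+1}_+$, then $F=H_{\nu,c}$ for some $c\in[-\infty,+\infty]$.
\end{theorem}

\begin{proof}
We write $U=U_F$ and $V=V_F^\alpha$, and argue in three steps.

\smallskip

\textit{Step~1: reduction to one variable}. For $0<a<b$, let
\[
k_{a,b}(\tau):=\frac{(\tau-a)^{\alpha-1}\chi_{(a,+\infty)}(\tau)-(\tau-b)^{\alpha-1}\chi_{(b,+\infty)}(\tau)}{\Gamma(\alpha)}.
\]
This function is integrable and $\int_0^{+\infty}k_{a,b}(\tau)e^{-\tau|\xi|}d\tau=|\xi|^{-\alpha}(e^{-a|\xi|}-e^{-b|\xi|})$. By~\eqref{eq:K}, the integrable kernels $\int_a^b\nabla_x\Poi_\tau\,d\tau$ and $\int_0^{+\infty}k_{a,b}(\tau)K^\alpha_\tau\,d\tau$ have the same Fourier transform. Therefore
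\begin{equation}\label{eq:inversion}
\int_a^b\nabla_xU(x,\tau)\,d\tau=\int_0^{+\infty}k_{a,b}(\tau)\,V(x,\tau)\,d\tau.
\end{equation}
As $a$ and $b$ are arbitrary, $\nabla_xU$ is everywhere parallel to $\nu$. Hence $U(x,t)=u(x\cdot\nu,t)$ for a harmonic function $u\colon\R^2_+\to[0,1]$. Since $U(\cdot,t)\to\chi_F$ a.e.\ as $t\to0$, we get that $F=\{x:x\cdot\nu\in M\}$ for some $M\subset\R$, and that $u(s,t)\to\chi_M(s)$ for a.e.\ $s\in\R$.

\smallskip

\textit{Step~2: a one-sided bound on the conjugate function}. Let $v$ be a real function such that $v+iu$ is holomorphic in $z=s+it$, so that $\de_tv=-\de_su$. Fix $t\in(0,1)$. We have $k_{t,1}\ge0$ on $(0,1)$, while for $\tau>1$
\[
\Gamma(\alpha)\,k_{t,1}(\tau)\ge\tau^{\alpha-1}-(\tau-1)^{\alpha-1}.
\]
The right-hand side is integrable on $(1,+\infty)$ and does not depend on $t$. Since $0\le V\cdot\nu\le C_{n,\alpha}\tau^{-\alpha}$, formula~\eqref{eq:inversion} yields
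\begin{equation}\label{eq:onesided}
v(s,t)-v(s,1)=\int_t^1\de_su(s,\tau)\,d\tau\ge-C
\qquad\text{for all }s\in\R,\ t\in(0,1),
\end{equation}
where $C$ depends only on $n$ and $\alpha$.

\smallskip

\textit{Step~3: conclusion}. The function
\[
G:=-e^{-\pi(v+iu)}=e^{-\pi v}e^{i\pi(1-u)}
\]
is holomorphic in the upper half-plane, does not vanish, and satisfies $\operatorname{Im}G=e^{-\pi v}\sin(\pi u)\ge0$. By~\eqref{eq:onesided}, it is bounded on $[-R,R]\times(0,1]$ for each $R>0$. Since $\sin(\pi\chi_M)=0$, dominated convergence shows that $\operatorname{Im}G(\cdot,t)\to0$ in $L^1_{\loc}(\R)$ as $t\to0$.

By Herglotz's representation theorem, a non-negative harmonic function in $\R^2_+$ is the sum of $at$, with $a\ge0$, and of the Poisson integral of a measure, which is its local weak limit as $t\to0$. In our case this measure is zero. Thus $G(z)=az+b$ with $a\ge0$, $b\in\R$ and $(a,b)\ne(0,0)$. Letting $t\to0$ in the identity $G/|G|=e^{i\pi(1-u)}$, we find $M=\{s:as+b>0\}$, which is a right half-line, $\R$ or $\varnothing$.
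\end{proof}

\section{Equivalence of the two perimeters}\label{sec:equiv}

We first prove~\eqref{eq:equiv} as an a priori estimate for $\chi_E\in W^{\alpha,1}(\R^n)$, and remove this assumption in Section~\ref{sub:general}.

\subsection{Two lemmas on balls of density one half}

Both lemmas rely on balls in which a set has density $\frac12$, as in the proof of the fractional boxing inequality~\cite{PS20}. We set $\delta:=\frac12 4^{-n}$ and
\[
\mathcal A_E:=\{(x,r)\in\R^{n+1}_+:\delta\le\theta_E(x,r)\le1-\delta\},
\qquad
d\sigma_\alpha:=r^{-1-\alpha}\,dx\,dr.
\]

\begin{lemma}[Counting the mixed balls]\label{lem:count}
For all $\alpha\in(0,1)$ and $E\subset\R^n$, we have $\alpha P_\alpha(E)\le C_n\,\sigma_\alpha(\mathcal A_E)$.
\end{lemma}

\begin{proof}
For $y\in\R^n$, let
\[
\rho(y):=\inf\left\{r>0:\theta_E(x,r)=\tfrac12\text{ for some $x$ with }|x-y|\le r\right\}\in[0,+\infty].
\]
Then $\rho>0$ at all points of density $0$ or $1$, hence a.e. Let $y$ and $z$ have density $1$ and $0$ respectively, and let $\ell:=|y-z|$. The continuous function $\theta_E$ takes the value $\frac12$ on the connected set $(\{y,z\}\times(0,\ell])\cup([y,z]\times\{\ell\})$. Thus $\min\{\rho(y),\rho(z)\}\le\ell$, and
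\[
P_\alpha(E)\le2\int_{\R^n}\int_{\{|h|\ge\rho(y)\}}\frac{dh\,dy}{|h|^{n+\alpha}}=\frac{2n\omega_n}{\alpha}\int_{\R^n}\rho^{-\alpha}\,dy.
\]
If $2\rho(y)<r<4\rho(y)$, then $B_r(y)$ contains a ball of radius at least $r/4$ in which $E$ has density $\frac12$, so that $(y,r)\in\mathcal A_E$. Hence $\sigma_\alpha(\mathcal A_E)\ge\frac{\log2}{4}\int\rho^{-\alpha}dy$.
\end{proof}

Given $\alpha_0\in(0,1)$, we set
\begin{equation}\label{eq:p}
p:=\frac{n+\alpha_0/2}{n+\alpha_0}\in(0,1),
\qquad\text{so that}\quad
(n+\alpha)p-n\ge\frac{\alpha_0}2\quad\text{for }\alpha\ge\alpha_0.
\end{equation}
The next lemma gives convergence in measure of the fractional gradients under a bound of order $p\alpha$, which is strictly smaller than $\alpha$.

\begin{lemma}[Convergence in measure]\label{lem:measure}
Let $\alpha_j\in[\alpha_0,1)$, and let $E_j\subset\R^n$ satisfy $P_{\alpha_j}(E_j;B_1)<+\infty$ and $\sup_j[\chi_{E_j}]_{W^{p\alpha_j,1}(B_3)}<+\infty$. If $E_j\to F=H_{\nu,c}$ in $L^1_{\loc}(\R^n)$, with $c\in[-\infty,+\infty]$, then
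\[
T_{\alpha_j}\chi_{E_j}-T_{\alpha_j}\chi_F\to0\quad\text{in measure on }B_1.
\]
\end{lemma}

\begin{proof}
Let $D_j:=E_j\triangle F$. Since $p\alpha_j\le p<1$, the seminorms $[\chi_{D_j}]_{W^{p\alpha_j,1}(B_3)}$ are bounded. For a.e.\ $y\in B_1\setminus D_j$ we have
\[
|T_{\alpha_j}\chi_{E_j}(y)-T_{\alpha_j}\chi_F(y)|
\le I_j(y)+\int_{D_j\setminus B_2}\frac{dz}{(|z|-1)^{n+\alpha_0}},
\qquad
I_j(y):=\int_{D_j\cap B_2}\frac{dz}{|z-y|^{n+\alpha_j}}.
\]
The second term tends to zero, and so does $|D_j\cap B_3|$. It remains to prove that $I_j\to0$ in measure.

For large $j$, almost every point of $D_j\cap B_2$ is the centre of a ball of radius less than $1$ in which $D_j$ has density $\frac12$. By Vitali's Covering Lemma, there are disjoint balls $B_{r_i}(z_i)\subset B_3$ of this kind such that the balls $B_{5r_i}(z_i)$ cover almost all of $D_j\cap B_2$. Then
\[
\sum_i\omega_nr_i^n\le2|D_j\cap B_3|,
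\qquad
\sum_ir_i^{n-p\alpha_j}\le C_n[\chi_{D_j}]_{W^{p\alpha_j,1}(B_3)}\le C.
\]
Given $R\ge10$, the set $Y_j:=\bigcup_iB_{Rr_i}(z_i)$ satisfies $|Y_j|\le2R^n|D_j\cap B_3|$. Outside $Y_j$ we have $I_j(y)\le C_n\sum_ir_i^n|y-z_i|^{-n-\alpha_j}$. By the subadditivity of $s\mapsto s^p$ and by~\eqref{eq:p},
\[
\int_{\R^n\setminus Y_j}I_j^p\,dy
\le C_n\sum_ir_i^{np}\int_{\{|h|\ge Rr_i\}}\frac{dh}{|h|^{(n+\alpha_j)p}}
\le CR^{-\alpha_0/2}\sum_ir_i^{n-p\alpha_j}
\le CR^{-\alpha_0/2},
\]
with $C$ independent of $j$ and $R$. We conclude by letting first $j\to+\infty$ and then $R\to+\infty$.
\end{proof}

\subsection{The a priori estimate for \texorpdfstring{$\alpha$}{alpha} away from zero}

We fix $\alpha_0\in(0,1)$ and let $p$ be as in~\eqref{eq:p}. For $\alpha\ge\alpha_0$ and $\eps\in(0,1)$, we define
\begin{align*}
\Xi^\alpha(E)&:=\iint_{\{|y-z|<1\}}e^{-|y|}\,\frac{|\chi_E(y)-\chi_E(z)|}{|y-z|^{n+p\alpha}}\,dy\,dz,\\
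\mathcal D^\alpha_\eps(E)&:=\big(\Poi_{1-\eps}*|V_E^\alpha(\cdot,\eps)|\big)(0)-|V^\alpha_E(0,1)|,\\
\mathcal W^\alpha_\eps(E)&:=\big|\{y\in B_1:|T_\alpha\chi_E(y)|>\eps\}\big|.
\end{align*}
The \emph{defect} $\mathcal D^\alpha_\eps(E)$ is defined for $\alpha=1$ too. By~\eqref{eq:semigroup} and the triangle inequality, it is non-negative and non-increasing in $\eps$.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
For every $L>0$ there is $\eps=\eps(n,\alpha_0,L)\in(0,1)$ with the following property. If $\alpha\in[\alpha_0,1)$, $\chi_E\in W^{\alpha,1}(\R^n)$, $(0,1)\in\mathcal A_E$ and $\Xi^\alpha(E)\le L$, then
\[
\mathcal D^\alpha_\eps(E)+\mathcal W^\alpha_\eps(E)\ge\eps.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $\eps_j\to0$, $\alpha_j\in[\alpha_0,1)$ and sets $E_j$ satisfying the assumptions. For each $R>0$, the seminorms of $\chi_{E_j}$ in $W^{p\alpha_j,1}(B_R)$ and in $W^{p\alpha_0,1}(B_R)$ are at most $e^RL+|B_R|^2$. The latter space embeds compactly in $L^1(B_R)$, see~\cite[Theorem~7.1]{DPV12}. Passing to a subsequence, we may assume that $\alpha_j\to\alpha\in[\alpha_0,1]$ and that $E_j\to F$ in $L^1_{\loc}(\R^n)$, where $\delta\le\theta_F(0,1)\le1-\delta$.

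Since $K^{\alpha_j}_t\to K^\alpha_t$ in $L^1$, we have $V^{\alpha_j}_{E_j}\to V:=V^\alpha_F$ pointwise. For each $s\in(0,1)$, Fatou's Lemma and the monotonicity of the defect give
\[
\mathcal D^\alpha_s(F)\le\liminf_{j\to+\infty}\mathcal D^{\alpha_j}_s(E_j)\le\liminf_{j\to+\infty}\mathcal D^{\alpha_j}_{\eps_j}(E_j)=0.
\]
Choose $\nu\in\Sph$ such that $V(0,1)=\nu|V(0,1)|$. By~\eqref{eq:semigroup},
\[
\int_{\R^n}\Poi_{1-s}(y)\,\big(|V(y,s)|-\nu\cdot V(y,s)\big)\,dy=\mathcal D^\alpha_s(F)=0.
\]
As $\Poi_{1-s}>0$, we deduce that $V(\cdot,s)=\nu|V(\cdot,s)|$ for $s\in(0,1)$, and then for all $s>0$ by~\eqref{eq:semigroup}. By Theorem~\ref{th:rigidity} we have $F=H_{\nu,c}$, and the bounds on $\theta_F(0,1)$ force $|c|<1$.

Let $y\in B_1$ with $y\cdot\nu\neq c$. The integrand defining $\nu\cdot T_{\alpha_j}\chi_F(y)$ is non-negative, and it is at least $5^{-n-2}$ on one of the two balls $B_1(\pm3\nu)$. Thus $|T_{\alpha_j}\chi_F|\ge5^{-n-2}\omega_n$ a.e.\ in $B_1$. By Lemma~\ref{lem:measure}, $\mathcal W^{\alpha_j}_{\eps_j}(E_j)\to\omega_n$. This contradicts $\mathcal W^{\alpha_j}_{\eps_j}(E_j)<\eps_j$.
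\end{proof}

\begin{proposition}[A priori estimate for $\alpha\ge\alpha_0$]\label{prop:large}
There is $C=C(n,\alpha_0)$ such that
\[
P_\alpha(E)\le C\,\|T_\alpha\chi_E\|_{L^1(\R^n)}
\]
whenever $\alpha\in[\alpha_0,1)$ and $\chi_E\in W^{\alpha,1}(\R^n)$.
\end{proposition}

\begin{proof}
Let $L>0$ and let $\eps$ be given by Lemma~\ref{lem:dichotomy}. Applying that lemma to the sets $E_{x,r}$, we get
\begin{equation}\label{eq:pointwise}
\chi_{\mathcal A_E}(x,r)\le\frac{\Xi^\alpha(E_{x,r})}{L}+\frac{\mathcal D^\alpha_\eps(E_{x,r})+\mathcal W^\alpha_\eps(E_{x,r})}{\eps}
\qquad\text{in }\R^{n+1}_+.
\end{equation}
We integrate each term with respect to $\sigma_\alpha$. First, by Tonelli's Theorem,
\[
\int\Xi^\alpha(E_{x,r})\,d\sigma_\alpha
=C_n\int_0^{+\infty}r^{p\alpha-\alpha-1}\int_{B_r}\frac{w_E(h)}{|h|^{n+p\alpha}}\,dh\,dr
=\frac{C_n}{(1-p)\alpha}\,P_\alpha(E).
\]
Second, let $m(t):=\|V_E^\alpha(\cdot,t)\|_{L^1}$, so that $0\le m\le\|\nabla^\alpha\chi_E\|_{L^1}$ by Lemma~\ref{lem:extension}. By~\eqref{eq:semigroup},
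\[
\mathcal D^\alpha_\eps(E_{x,r})=r^\alpha\Big(\big(\Poi_{(1-\eps)r}*|V^\alpha_E(\cdot,\eps r)|\big)(x)-|V^\alpha_E(x,r)|\Big).
\]
For $0<a<b$ we have $\int_a^b(m(\eps r)-m(r))\frac{dr}r=\int_{\eps a}^am(r)\frac{dr}r-\int_{\eps b}^bm(r)\frac{dr}r$. Therefore
\[
\int\mathcal D^\alpha_\eps(E_{x,r})\,d\sigma_\alpha=\int_0^{+\infty}\big(m(\eps r)-m(r)\big)\frac{dr}r\le\mu_{n,\alpha}\log(1/\eps)\,\|T_\alpha\chi_E\|_{L^1}.
\]
Third, since $T_\alpha\chi_{E_{x,r}}(y)=r^\alpha T_\alpha\chi_E(x+ry)$,
\[
\int\mathcal W^\alpha_\eps(E_{x,r})\,d\sigma_\alpha
=\omega_n\int_0^{+\infty}\big|\{|T_\alpha\chi_E|>\eps r^{-\alpha}\}\big|\,\frac{dr}{r^{1+\alpha}}
=\frac{\omega_n}{\alpha\eps}\,\|T_\alpha\chi_E\|_{L^1}.
\]
Together with Lemma~\ref{lem:count} and~\eqref{eq:pointwise}, these formulas give
\[
P_\alpha(E)\le\frac{C(n,\alpha_0)}{L}\,P_\alpha(E)+C(n,\alpha_0,L)\,\|T_\alpha\chi_E\|_{L^1}.
\]
Since $P_\alpha(E)<+\infty$, it suffices to choose $L=2C(n,\alpha_0)$.
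\end{proof}

\subsection{The a priori estimate for small \texorpdfstring{$\alpha$}{alpha}}

Proposition~\ref{prop:large} is enough to prove~\eqref{eq:equiv} with a constant depending on $\alpha$. The purpose of this subsection is to obtain the optimal constant as $\alpha\to0$. On the half-strip $[0,1]\times[0,+\infty)$, we define
\[
\Psi(u,q):=1-e^{-2\pi q}\cos(2\pi u)+e^{-\pi q}\sin(\pi u),
\qquad
g:=\Psi-q\,\Psi_q,
\]
where subscripts denote partial derivatives.

\begin{lemma}[The special function]\label{lem:special}
The function $\Psi$ is harmonic and, for an absolute constant $C$,
\begin{gather*}
|\Psi_q|\le C,\qquad|D^2\Psi|\le Ce^{-\pi q},\qquad|\Psi|+|g|\le C\big(u(1-u)+q\big),\\
g\ge u(1-u),\qquad q^2|\Psi_{qq}|\le Cg.
\end{gather*}
\end{lemma}

\begin{proof}
Harmonicity and the first two bounds are immediate. The third holds because $\Psi$ and $g$ are Lipschitz and vanish at $(0,0)$ and $(1,0)$. The function $\kappa(s):=(1+s)e^{-s}$ decreases from $1$ to $0$ on $[0,+\infty)$, and
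\[
g=1-\kappa(2\pi q)\cos(2\pi u)+\kappa(\pi q)\sin(\pi u)\ge1-\kappa(\pi q)+\kappa(\pi q)\sin(\pi u).
\]
Hence $g\ge\sin(\pi u)\ge u(1-u)$ and $g\ge1-\kappa(\pi q)\ge C^{-1}\min\{q^2,1\}$. The last two bounds follow.
\end{proof}

\begin{proposition}[A priori estimate for $\alpha\le\alpha_0$]\label{prop:small}
There is $\alpha_0=\alpha_0(n)\in(0,\frac12)$ such that
\[
\alpha P_\alpha(E)\le C_n\,\|\nabla^\alpha\chi_E\|_{L^1(\R^n)}
\]
whenever $\alpha\in(0,\alpha_0]$ and $\chi_E\in W^{\alpha,1}(\R^n)$.
\end{proposition}

\begin{proof}
We may assume that $|E|>0$ and $\alpha<\frac12$. We write $U=U_E$, $V=V^\alpha_E$, $\mathcal N=\mathcal N_\alpha(E)$ and $\Lambda=\|\nabla^\alpha\chi_E\|_{L^1}$. By~\eqref{eq:plancherel}, $\mathcal N$ is finite and it is enough to prove that $\mathcal N\le C_n\Lambda$. In this proof $\nabla$ and $\Delta$ act on $(x,t)$, the vector $\e_t$ is the vertical unit vector, and double integrals are over $\R^{n+1}_+$.

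\smallskip

\textit{Step~1: $L^2$ estimates}. Define $N$ by $\widehat{N}(\xi,t)=|\xi|^\alpha e^{-t|\xi|}\widehat{\chi_E}(\xi)$. By~\eqref{eq:K}, the Jacobian matrix $J$ of $(V,-N)\colon\R^{n+1}_+\to\R^{n+1}$ is symmetric and trace-free, and $J\e_t=-\nabla N$. We set
\[
S:=t^\alpha J,\qquad Z:=\nabla U+S\e_t=\nabla U-t^\alpha\nabla N.
\]
By Plancherel's Theorem and the change of variable $s=t|\xi|$,
\begin{equation}\label{eq:L2}
\begin{split}
\iint t^{1-\alpha}|S|^2&=4\mathcal N\int_0^{+\infty}s^{1+\alpha}e^{-2s}\,ds\le C_n\mathcal N,\\
\iint t^{1-\alpha}|Z|^2&=2\mathcal N\int_0^{+\infty}s^{1-\alpha}(1-s^\alpha)^2e^{-2s}\,ds\le C_n\alpha^2\mathcal N.
\end{split}
\end{equation}
Similarly, the function
\[
\mathcal U(t):=\int_{\R^n}U(1-U)\,dx=(2\pi)^{-n}\int_{\R^n}(1-e^{-2t|\xi|})\,|\widehat{\chi_E}|^2\,d\xi
\]
satisfies
\begin{equation}\label{eq:U}
\alpha\int_0^{+\infty}\frac{\mathcal U(t)}{t^{1+\alpha}}\,dt=2^\alpha\,\Gamma(1-\alpha)\,\mathcal N\ge\mathcal N,
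\qquad
\lim_{t\to0}\frac{\mathcal U(t)}{t^\alpha}=\lim_{t\to+\infty}\frac{\mathcal U(t)}{t^\alpha}=0,
\end{equation}
where the limits follow by dominated convergence.

\smallskip

\textit{Step~2: the measure $\Delta|V|$}. The function $|V|$ is locally Lipschitz and subharmonic, so that $\Delta|V|$ is a non-negative Radon measure. The set $\{V=0\}$ is negligible, since $V$ is analytic and not identically zero. Outside this set, let $e:=(V/|V|,0)\in\R^{n+1}$ and let $\Pi$ be the orthogonal projection onto $\{e,\e_t\}^\perp$. There we have
\begin{equation}\label{eq:modV}
\nabla|V|=Je,\qquad\Delta|V|=\frac{|\nabla V|^2-|Je|^2}{|V|}=\frac{|J\Pi|^2}{|V|}.
\end{equation}
Fix smooth compactly supported functions $\eta\colon\R\to[0,1]$ and $\zeta\colon\R^n\to[0,1]$ which equal $1$ on the unit ball. For $L,R\ge1$, set $\eta_L(t):=\eta(L^{-1}\log t)$ and $\zeta_R(x):=\zeta(x/R)$. The functions $\eta_L'$ and $(t\eta_L)''$ vanish for $|\log t|<L$, and they are bounded in $L^1(0,+\infty)$ uniformly in $L$. Moreover, $\|V(\cdot,t)\|_{L^1}\le\Lambda$ by Lemma~\ref{lem:extension}. Testing $\Delta|V|$ with $t\eta_L\zeta_R$ and letting first $R\to+\infty$ and then $L\to+\infty$, we obtain
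\begin{equation}\label{eq:mass}
\iint t\,d\Delta|V|\le C_n\Lambda.
\end{equation}

\smallskip

\textit{Step~3: a differential identity}. Let $q:=t^\alpha|V|$. From now on $\Psi$, $g$ and their derivatives are evaluated at $(U,q)$. We set
\[
\mathcal B:=t^{-\alpha}\Psi,\qquad\mathcal G:=t^{-\alpha}g,\qquad
\mathbf a:=\nabla U=Z-S\e_t,\qquad\mathbf b:=t^\alpha\nabla|V|=Se,
\]
and, recalling that $\Psi_{qq}=-\Psi_{uu}$,
\[
Q:=\Psi_{uu}|\mathbf a|^2+2\Psi_{uq}\,\mathbf a\cdot\mathbf b+\Psi_{qq}|\mathbf b|^2
=\Psi_{uu}(|\mathbf a|^2-|\mathbf b|^2)+2\Psi_{uq}\,\mathbf a\cdot\mathbf b.
\]
The chain rule gives $\nabla\mathcal B=t^{-\alpha}\Psi_u\nabla U+\Psi_q\nabla|V|-\frac\alpha t\mathcal G\,\e_t$. We now take the divergence in the sense of distributions. The product rule $\div(\psi\nabla|V|)=\psi\Delta|V|+\nabla\psi\cdot\nabla|V|$ holds for every locally Lipschitz $\psi$, as one sees by mollifying $\psi$. Using $g_u=\Psi_u-q\Psi_{uq}$ and $g_q=-q\Psi_{qq}$, we find
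\[
\Delta\mathcal B=\Psi_q\Delta|V|+t^{-\alpha}Q-\frac\alpha t\big(t^{-\alpha}g_u\,\de_tU+g_q\,\de_t|V|\big)+\frac{\alpha}{t^2}\,\mathcal G-\frac\alpha t\,\de_t\mathcal G.
\]
The expression in brackets equals $\de_t\mathcal G+\alpha t^{-1-\alpha}(g+q^2\Psi_{qq})$. Therefore
\begin{equation}\label{eq:identity}
t\Delta\mathcal B+2\alpha\,\de_t\mathcal G
=t\,\Psi_q\Delta|V|+t^{1-\alpha}Q+\alpha t^{-1-\alpha}\big((1-\alpha)g-\alpha q^2\Psi_{qq}\big).
\end{equation}

\smallskip

\textit{Step~4: estimate of $Q$}. Put $S_{ee}:=e\cdot Se$, $S_{et}:=e\cdot S\e_t$ and $S_{tt}:=\e_t\cdot S\e_t$. Since $S$ is symmetric,
\begin{align*}
|S\e_t|^2-|Se|^2&=(S_{tt}-S_{ee})(S_{tt}+S_{ee})+|\Pi S\e_t|^2-|\Pi Se|^2,\\
S\e_t\cdot Se&=S_{et}(S_{tt}+S_{ee})+\Pi S\e_t\cdot\Pi Se.
\end{align*}
Since $S$ is trace-free, $S_{tt}+S_{ee}=-\tr(S\Pi)$. Thus both quantities are at most $C_n|S||S\Pi|$ in absolute value, and Lemma~\ref{lem:special} gives
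\[
|Q|\le C_ne^{-\pi q}\,|S|\,|S\Pi|+C_n|Z|\,(|S|+|Z|).
\]
As $e^{-2\pi q}\le1/q$, we have $t^{1-\alpha}e^{-2\pi q}|S\Pi|^2\le t|J\Pi|^2/|V|$. By the Cauchy--Schwarz inequality, \eqref{eq:L2}, \eqref{eq:modV} and~\eqref{eq:mass},
\begin{equation}\label{eq:Q}
\iint t^{1-\alpha}|Q|\le C_n\sqrt{\mathcal N\Lambda}+C_n\alpha\mathcal N.
\end{equation}

\smallskip

\textit{Step~5: conclusion}. By Lemma~\ref{lem:special}, if $\alpha$ is smaller than an absolute constant, then the last term in~\eqref{eq:identity} is at least $\frac\alpha2t^{-1-\alpha}U(1-U)$. The same lemma gives
\[
\int_{\R^n}(|\mathcal B|+|\mathcal G|)\,dx\le C\big(t^{-\alpha}\mathcal U(t)+\Lambda\big).
\]
We test~\eqref{eq:identity} with $\eta_L\zeta_R$. As $R\to+\infty$, the left-hand side tends to $\iint\big(\mathcal B\,(t\eta_L)''-2\alpha\,\mathcal G\,\eta_L'\big)$. By~\eqref{eq:U} and the properties of $\eta_L$, the upper limit of this quantity as $L\to+\infty$ is at most $C_n\Lambda$. Using~\eqref{eq:U}, \eqref{eq:mass} and~\eqref{eq:Q} on the right-hand side, we arrive at
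\[
\tfrac12\mathcal N\le C_n\Lambda+C_n\sqrt{\mathcal N\Lambda}+C_n\alpha\mathcal N.
\]
If $C_n\alpha\le\frac14$, this implies $\mathcal N\le C_n\Lambda$.
\end{proof}

\subsection{The estimate for general sets}\label{sub:general}

We apply Proposition~\ref{prop:large} with the number $\alpha_0(n)$ of Proposition~\ref{prop:small}. Recalling~\eqref{eq:mu}, we obtain
\begin{equation}\label{eq:apriori}
c_n\,\beta(1-\beta)P_\beta(E)\le\|\nabla^\beta\chi_E\|_{L^1}
\qquad\text{for all }\beta\in(0,1)\text{ and }\chi_E\in W^{\beta,1}(\R^n).
\end{equation}
To reach general sets we let $\beta\to\alpha^-$. Limits of this kind are studied in~\cite{CS23}; we include the short argument that we need.

\begin{proof}[Proof of~\eqref{eq:equiv}]
The upper bound is~\eqref{eq:easy}. For the lower bound, we may assume that $\Lambda:=|D^\alpha\chi_E|(\R^n)$ is finite.

\smallskip

\textit{Step~1: either $E$ or $E^c$ has finite measure}. For $u\in C^\infty_c(\R^n)$, by (F\ref{F:ftc}) and Fubini's Theorem,
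\[
\int_E\big(u(x+h)-u(x)\big)\,dx=-\int_{\R^n}G_h(z)\cdot\int_{\R^n}u(x+z)\,dD^\alpha\chi_E(x)\,dz\le\gamma_{n,\alpha}|h|^\alpha\Lambda\|u\|_{L^\infty}.
\]
Hence $w_E(h)\le\gamma_{n,\alpha}\Lambda|h|^\alpha$. It follows that $\chi_E-\theta_E(\cdot,r)\in L^1(\R^n)$ for all $r>0$, and that
\[
\theta_E(x,r)\big(1-\theta_E(x,r)\big)\le\frac1{|B_r|^2}\int_{B_{2r}}w_E(h)\,dh\le C_{n,\alpha}\Lambda\,r^{\alpha-n}.
\]
For large $r$ the right-hand side is less than $\frac14$, so that the continuous function $\theta_E(\cdot,r)$ omits the value $\frac12$. Replacing $E$ with $E^c$ if necessary, we may assume that $\theta_E(\cdot,r)<\frac12$ on $\R^n$. Then $|E|\le2\|\chi_E-\theta_E(\cdot,r)\|_{L^1}<+\infty$.

\smallskip

\textit{Step~2: passage to the limit}. Let $0<\beta<\alpha$ and $\gamma:=\alpha-\beta$. Since $w_E(h)\le\min\{2|E|,\gamma_{n,\alpha}\Lambda|h|^\alpha\}$, we have $\chi_E\in W^{\beta,1}(\R^n)$. By Lemma~\ref{lem:extension} and~\eqref{eq:K}, the Fourier transform of $\nabla^\beta\chi_E$ is $i\xi|\xi|^{\beta-1}\widehat{\chi_E}$, and $\|V^\alpha_E(\cdot,t)\|_{L^1}\le\min\{\Lambda,C_{n,\alpha}|E|t^{-\alpha}\}$. Comparing Fourier transforms, we get
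\[
\nabla^\beta\chi_E=\frac1{\Gamma(\gamma)}\int_0^{+\infty}t^{\gamma-1}V^\alpha_E(\cdot,t)\,dt,
\qquad\text{so that}\qquad
\|\nabla^\beta\chi_E\|_{L^1}\le\frac{\Lambda}{\Gamma(1+\gamma)}+\frac{C_{n,\alpha}|E|}{\beta\,\Gamma(\gamma)}.
\]
The last expression tends to $\Lambda$ as $\beta\to\alpha^-$, while $P_\alpha(E)\le\liminf_{\beta\to\alpha^-}P_\beta(E)$ by Fatou's Lemma. The conclusion follows from~\eqref{eq:apriori}.
\end{proof}

\subsection{Optimality of the constant}

We now complete the proof of Theorem~\ref{th:equiv}.

\begin{proof}[Proof of~\eqref{eq:optimal}]
For $\alpha\ge\frac14$ the claim follows from~\eqref{eq:easy} and~\eqref{eq:mu}. For $\alpha<\frac14$, consider the sets
\[
E_k:=\{x\in(0,1)^n:\sin(2\pi kx_1)>0\},\qquad k\in\N,
\]
which have measure $\frac12$. For all $y\in\R^n$ and $r\ge\sqrt n/k$ we have $|B_r(y)\setminus E_k|\ge c_nr^n$. Thus
\[
P_\alpha(E_k)=2(n+\alpha)\int_{E_k}\int_0^{+\infty}\frac{|B_r(y)\setminus E_k|}{r^{n+\alpha+1}}\,dr\,dy\ge c_n\frac{k^\alpha}\alpha.
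\]
On the other hand, $w_{E_k}(h)\le C_n\min\{1,k|h|\}$, so that $P_{2\alpha}(E_k)\le C_nk^{2\alpha}/\alpha$. By~\eqref{eq:plancherel}, we get $\|\nabla^\alpha\chi_{E_k}\|_{L^2}^2=\mathcal N_{2\alpha}(E_k)\le C_nk^{2\alpha}$. We use this bound in $B_{2\sqrt n}$, and the bound $|\nabla^\alpha\chi_{E_k}(x)|\le C_n|x|^{-n-\alpha}$ outside that ball. This gives $|D^\alpha\chi_{E_k}|(\R^n)\le C_n(k^\alpha+1/\alpha)$, and~\eqref{eq:optimal} follows as $k\to+\infty$.
\end{proof}

\subsection{Localisation}

The local estimate follows from the global one by the cut-off argument in the proof of~\cite[Corollary~4.6]{CS19}.

\begin{proof}[Proof of Theorem~\ref{th:local}]
Since $\Omega$ is bounded with Lipschitz boundary, there are $u_k\in C^\infty_c(\Omega)$, bounded in $W^{1,1}(\R^n)$, such that $0\le u_k\le1$ and $u_k\to\chi_\Omega$ in $L^1(\R^n)$. We have $\|u_k(\cdot+h)-u_k\|_{L^1}\le C\min\{1,|h|\}$, so that $[u_k]_{W^{\alpha,1}(\R^n)}\to P_\alpha(\Omega)$ by dominated convergence. If $\phi\in C^\infty_c(\R^n;\R^n)$ and $\|\phi\|_{L^\infty}\le1$, then (F\ref{F:leibniz}) gives
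\[
\int_Eu_k\,\div^\alpha\phi\,dx\le|D^\alpha\chi_E|(\Omega)+3\mu_{n,\alpha}[u_k]_{W^{\alpha,1}(\R^n)}.
\]
Letting $k\to+\infty$, we get $|D^\alpha\chi_{E\cap\Omega}|(\R^n)\le|D^\alpha\chi_E|(\Omega)+3\mu_{n,\alpha}P_\alpha(\Omega)$. Since $P_\alpha(E;\Omega)\le P_\alpha(E\cap\Omega)+P_\alpha(\Omega)$, we conclude by~\eqref{eq:equiv} and~\eqref{eq:mu}.
\end{proof}

For an arbitrary open set $\Omega$, Theorem~\ref{th:local} and a covering by balls show that $|D^\alpha\chi_E|(\Omega)<+\infty$ implies $P_\alpha(E;\Omega')<+\infty$ for all open sets $\Omega'\Subset\Omega$. In general one cannot take $\Omega'=\Omega$.

\begin{example}\label{ex:unbounded}
Let $E:=\{x\in\R^n:\sin x_1>0\}$. For $k\ge1$, let $z_k:=(\frac\pi2+2k\pi)\e_1$ and $r_k:=k^{-1/n}$, and let $\Omega:=\bigcup_kB_{r_k}(z_k)$. The field $\nabla^\alpha\chi_E$ is periodic, it is smooth inside $E$, and it vanishes at each $z_k$ by symmetry. Hence $|D^\alpha\chi_E|(\Omega)\le C\sum_kr_k^{n+1}<+\infty$, whereas $P_\alpha(E;\Omega)\ge c\sum_kr_k^n=+\infty$.
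\end{example}

\section{Uniqueness of blow-ups for fractional Caccioppoli sets}\label{sec:blowup}

By Theorem~\ref{th:local} and~\eqref{eq:easy}, a set $E$ with locally finite fractional Caccioppoli $\alpha$-perimeter in $\R^n$ satisfies $P_\alpha(E;B_R)<+\infty$ for all $R>0$, and $D^\alpha\chi_E=\nabla^\alpha\chi_E\,\Leb n$. We use these facts throughout this section.

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
We may assume that $x=0$, and we write $E_r:=E_{0,r}$. By scaling,
\begin{equation}\label{eq:scaling}
D^\alpha\chi_{E_r}(B_R)=r^{\alpha-n}D^\alpha\chi_E(B_{rR}),
\qquad
|D^\alpha\chi_{E_r}|(B_R)=r^{\alpha-n}|D^\alpha\chi_E|(B_{rR}).
\end{equation}
In Steps~1 to~4 we assume that $0\in\redb^\alpha E$, and we set $\nu:=\nu_E^\alpha(0)$.

\smallskip

\textit{Step~1: classification of the tangent sets}. Fix $R>0$. By (F\ref{F:decay}) and~\eqref{eq:scaling}, $|D^\alpha\chi_{E_r}|(B_R)$ stays bounded as $r\to0$. Thus Theorem~\ref{th:local} and the definition of $\nu$ give
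\begin{equation}\label{eq:bounds}
\limsup_{r\to0}P_\alpha(E_r;B_R)<+\infty,
\qquad
\lim_{r\to0}\int_{B_R}\big(|\nabla^\alpha\chi_{E_r}|-\nu\cdot\nabla^\alpha\chi_{E_r}\big)\,dy=0.
\end{equation}
In particular, every sequence $r_k\to0$ has a subsequence along which $E_{r_k}$ converges in $L^1_{\loc}(\R^n)$ to some set $F$. Since $\div^\alpha\phi\in L^1(\R^n)$ for every test field $\phi$, along this subsequence $D^\alpha\chi_{E_{r_k}}\rightharpoonup D^\alpha\chi_F$ as Radon measures. By~\eqref{eq:bounds}, $D^\alpha\chi_F=\nu|D^\alpha\chi_F|$, as in~\cite[Proposition~5.9]{CS19}. Lemma~\ref{lem:extension} and Theorem~\ref{th:rigidity} show that $F=H_{\nu,c}$ for some $c\in[-\infty,+\infty]$.

\smallskip

\textit{Step~2: uniqueness}. Consider the continuous function $d(r):=|\theta_E(0,r)-\frac12|$. We have $|\theta_{H_{\nu,c}}(0,\tau)-\frac12|=\Phi(|c|/\tau)$, where $\Phi$ is strictly increasing on $[0,1]$, $\Phi(0)=0$ and $\Phi=\frac12$ on $[1,+\infty]$. Hence
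\begin{equation}\label{eq:d}
E_{r_k}\to H_{\nu,c},\quad\tau_k\to\tau\in(0,+\infty)
\qquad\implies\qquad
d(\tau_kr_k)\to\Phi(|c|/\tau).
\end{equation}

We claim that $d$ has a limit as $r\to0$. If not, choose $\lambda',\lambda$ such that
\[
\liminf_{r\to0}d(r)<\lambda'<\lambda<\limsup_{r\to0}d(r).
\]
By continuity, there are $0<s_k<r_k\to0$ with $d(s_k)<\lambda'$, $d(r_k)=\lambda$ and $d\le\lambda$ on $[s_k,r_k]$. Up to a subsequence, $E_{r_k}\to H_{\nu,c}$ and $s_k/r_k\to\tau_0\in[0,1]$. By~\eqref{eq:d}, we have $\Phi(|c|)=\lambda\in(0,\frac12)$, so that $0<|c|<1$. Moreover $\tau_0<1$, since otherwise $d(s_k)\to\lambda$. For $\tau\in(\tau_0,1)$ we obtain
\[
\Phi(|c|/\tau)=\lim_{k\to+\infty}d(\tau r_k)\le\lambda=\Phi(|c|),
\]
which is impossible. This proves the claim.

By the claim and~\eqref{eq:d}, for every tangent set $H_{\nu,c}$ the function $\tau\mapsto\Phi(|c|/\tau)$ is constant. Thus $c\in\{0,\pm\infty\}$, and all limit points of $\theta_E(0,r)$ as $r\to0$ lie in $\{0,\frac12,1\}$. Being continuous, $\theta_E(0,r)$ converges, and its limit determines $c$. Therefore $E_r\to F$ in $L^1_{\loc}(\R^n)$ as $r\to0$, for a single set $F\in\{\varnothing,\R^n,H_\nu\}$.

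\smallskip

\textit{Step~3: strong convergence of the fractional gradients}. Let $f_r:=\chi_{E_r}-\chi_F$. By~\eqref{eq:bounds}, we may apply Lemma~\ref{lem:measure} with $\alpha_j=\alpha_0=\alpha$. After rescaling, it shows that $\nabla^\alpha f_r\to0$ in measure on every ball. Let $\eta\in C^\infty_c(\R^n)$ be non-negative. By~\eqref{eq:bounds} and the weak convergence in Step~1,
\[
\lim_{r\to0}\int\eta\,|\nabla^\alpha\chi_{E_r}|\,dy
=\lim_{r\to0}\int\eta\,\nu\cdot\nabla^\alpha\chi_{E_r}\,dy
=\int\eta\,|\nabla^\alpha\chi_F|\,dy.
\]
Convergence in measure and convergence of the $L^1$-norms imply convergence in $L^1$. Hence $\nabla^\alpha f_r\to0$ in $L^1_{\loc}(\R^n;\R^n)$.

\smallskip

\textit{Step~4: strong convergence of the sets}. Fix $R>0$ and let $\Omega$ be either $B_R\cap F$ or $B_R\setminus F$. Then $P_\alpha(\Omega)<+\infty$, and $f_r\chi_\Omega=\pm\chi_{D_r}$ with $D_r:=(E_r\triangle F)\cap\Omega$ and $\chi_{D_r}\in W^{\alpha,1}(\R^n)$. For a.e.\ $y\in\R^n$,
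\[
\nabla^\alpha(f_r\chi_\Omega)(y)=\chi_\Omega(y)\nabla^\alpha f_r(y)+\mu_{n,\alpha}\int_{\R^n}\frac{(z-y)\,f_r(z)\,(\chi_\Omega(z)-\chi_\Omega(y))}{|z-y|^{n+\alpha+1}}\,dz.
\]
Consequently,
\[
|D^\alpha\chi_{D_r}|(\R^n)\le\int_\Omega|\nabla^\alpha f_r|\,dy+\mu_{n,\alpha}\int_{\R^n}|f_r(z)|\int_{\R^n}\frac{|\chi_\Omega(z)-\chi_\Omega(y)|}{|z-y|^{n+\alpha}}\,dy\,dz.
\]
As $r\to0$, the first term tends to zero by Step~3, and the second by dominated convergence. Theorem~\ref{th:equiv} gives $P_\alpha(D_r)\to0$. Adding the two choices of $\Omega$, we get $[f_r\chi_{B_R}]_{W^{\alpha,1}(\R^n)}\to0$, which proves~\eqref{eq:blowup}.

\smallskip

\textit{Step~5: the converse}. Assume that $f_r:=\chi_{E_r}-\chi_{H_\nu}\to0$ in $W^{\alpha,1}_{\loc}(\R^n)$. Then
\[
\int_{B_1}|T_\alpha f_r|\,dy\le[f_r]_{W^{\alpha,1}(B_2)}+\int_{B_1}\int_{\R^n\setminus B_2}\frac{|f_r(y)|+|f_r(z)|}{|z-y|^{n+\alpha}}\,dz\,dy\to0.
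\]
By~\eqref{eq:halfspace}, we have $|D^\alpha\chi_{E_r}|(B_1)\to\Theta$ and $D^\alpha\chi_{E_r}(B_1)\to\Theta\nu$, where $\Theta:=\frac{\mu_{1,\alpha}}\alpha\int_{B_1}|y_n|^{-\alpha}dy>0$. In view of~\eqref{eq:scaling}, this shows that $0\in\redb^\alpha E$ and $\nu^\alpha_E(0)=\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
If $\chi_E\in W^{\alpha,1}(B_{2R})$, then $P_\alpha(E;B_R)<+\infty$, because $\chi_E$ is bounded. Thus the characterisation and~(i) follow from Theorem~\ref{th:local} and~\eqref{eq:easy}.

By Theorem~\ref{th:blowup}, the blow-up at $x\in\redb^\alpha E$ is a half-space if $x\in\de^*E$, and is trivial otherwise. Property~(iii) then follows from Step~3 above, \eqref{eq:scaling} and~\eqref{eq:halfspace}.

Finally, by a theorem of Del Nin~\cite{DN21}, the set of points at which a locally integrable function has a unique and non-constant blow-up is covered by countably many $(n-1)$-dimensional Lipschitz graphs. This gives~(ii), as in~\cite[Theorem~1.12]{CS24}, where uniqueness of the blow-up was an assumption.
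\end{proof}

\end{document}
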